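\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools, enumitem}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\mr}{\mathrm}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\bZ_p}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\M}{\mr{M}}
\newcommand{\Sym}{\mr{Sym}}
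\newcommand{\Alt}{\mr{Alt}}
\newcommand{\Aut}{\mr{Aut}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\cok}{\mr{cok}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dtv}{d_{\mr{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msym}{\mu^{\mr{sym}}}
\newcommand{\malt}{\mu^{\mr{alt}}}
\newcommand{\Snear}{\Sigma_{\mr{near}}}
\newcommand{\Sfar}{\Sigma_{\mr{far}}}

\begin{document}

\title[Cokernels below the logarithmic threshold]{Universality of cokernels of classical random $p$-adic matrices below the logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ be an $\alpha_n$-balanced non-symmetric, symmetric or alternating random matrix over $\mathbb{Z}_p$. Jung, Lee and Yu proved that its cokernel is universal when $\alpha_n=\frac{c\log n}{n}$ with $c>1$. We extend their theorem to the whole range $n\alpha_n\to\infty$, with no further assumption on the entries. For every $d$ we identify a set of $o(n)$ indices such that replacing all entries outside the corresponding rows and columns by Haar-random ones changes the law of the cokernel modulo $p^d$ by $o(1)$ in total variation. This range is optimal. As consequences, we obtain a necessary and sufficient condition for universality in this range, and explicit limiting distributions for sparse matrices at and below the scale $\frac{\log n}{n}$. In particular, the torsion of the cokernel of a sparse symmetric matrix with unit weights is universal as soon as the average degree tends to infinity.
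\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

Fix a prime $p$. We let $\mf{M}_n$ stand for one of the spaces $\M_n$, $\Sym_n$, $\Alt_n$ of arbitrary, symmetric or alternating $n\times n$ matrices. The \emph{free entries} of such a matrix are, respectively, all entries, those on or above the diagonal, and those above the diagonal. For $\al\in(0,1/2]$, a random element of $\zp$ or $\bZ/p^d\bZ$ is \emph{$\al$-balanced} if it lies in each residue class modulo $p$ with probability at most $1-\al$. A random matrix is \emph{$\al$-balanced} if its free entries are independent and $\al$-balanced. Their laws may depend on the position and on $n$.

The following probability measures on finite abelian $p$-groups occur as limits. For $u\ge0$ and $\kappa\in\{0,1\}$, put
\begin{align*}
\mu_u(H)&=\frac{1}{|H|^u|\Aut(H)|}\prod_{i>u}(1-p^{-i}),\\
\msym(H)&=\frac{\#\{\text{perfect symmetric pairings } H\times H\to\bC^*\}}{|H||\Aut(H)|}\prod_{i\ge1}(1-p^{1-2i}),\\
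\malt_\kappa(H)&=\frac{|H|^{1-\kappa}}{|\mr{Sp}(H)|}\prod_{i>\kappa}(1-p^{1-2i}).
\end{align*}
In the last formula $H$ carries a perfect alternating pairing with automorphism group $\mr{Sp}(H)$, and $\malt_\kappa(H)=0$ if there is no such pairing. As $n\to\infty$, the cokernel of a Haar-random matrix over $\zp$ converges in distribution to $\mu_u$ for $n\times(n+u)$ matrices \cite{FW89, Woo19}, and to $\msym$ for symmetric matrices \cite{CKLPW15, Woo17}. For alternating matrices with $n\equiv\kappa\pmod 2$, it converges to the product of $\zp^\kappa$ and a $\malt_\kappa$-random group \cite{BKLPR15, NW25}.

Wood \cite{Woo17, Woo19} and Nguyen and Wood \cite{NW22, NW25} showed that these limits persist for balanced matrices, and Wood \cite[Open Problems 3.3 and 3.10]{Woo22} asked how small the balance parameter can be. Building on work of Lee \cite{Lee25} over $\fp$, Jung, Lee and Yu gave the following answer.

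\begin{thm} \label{thm_JLY}
(\cite[Theorem 1.5]{JLY26}) Let $c>1$, $\al_n=\frac{c\log n}{n}$, and let $A(n)$ be $\al_n$-balanced in $\mf{M}_n(\zp)$. Then $\cok(A(n))$ has the same limiting distribution as the cokernel of a Haar-random matrix in $\mf{M}_n(\zp)$, where even and odd $n$ are taken separately if $\mf{M}_n=\Alt_n$.
\end{thm}

In the non-symmetric case, Shen weakened the hypothesis to $n\al_n-\log n\to\infty$, first over $\fp$ \cite{She26a} and then over $\zp$ \cite[Theorem 1.4]{She26b}. No further weakening is possible, because zero rows appear when $n\al_n=\log n+O(1)$.

The results we know of at or below this scale concern special models. Balakin \cite{Bal68} studied the rank in the critical window for non-symmetric matrices whose nonzero entries are uniform in the multiplicative group of a finite field. Jung and Lee \cite{JL26} found a Poisson mixture as the critical law for groups presented by random words. The real rank of a sparse random graph is governed by small linear dependencies \cite{CV10, DGM21, GKSS23}, and over arbitrary fields the rank of sparse models was computed up to $o(n)$ in \cite{CEGHR19, HMZ23}.

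We show that for every balanced matrix with $n\al_n\to\infty$, the failure of universality is confined to $o(n)$ rows and columns. Fix integers $\ell=\ell_n$ with
\begin{equation} \label{eq_ell}
\ell/n\to0 \quad\text{and}\quad \al_n\ell^2/n\to\infty,
\end{equation}
for instance $\ell=\lceil n(n\al_n)^{-1/3}\rceil$. A vector is \emph{sparse} if it has at most $\ell$ nonzero coordinates. Let $R=\bZ/p^d\bZ$ and $A\in\mf{M}_n(R)$. We call $V\subseteq[n]:=\{1,\ldots,n\}$ \emph{self-contained} if every $i\in V$ lies in the support of some $x\in R^n$ such that $x$ and at least one of $Ax$, $A^Tx$ are supported in $V$. The support of a null vector is an example. The \emph{defect set} $S=S(A)$ is the union of all self-contained sets of size at most $\ell$. The \emph{frozen data} $\Phi(A)$ consist of $S$ and the entries whose row or column index is in $S$. Let $A^\sharp$ be the matrix obtained from $A$ by replacing its principal submatrix on $[n]\setminus S$ with an independent uniform matrix of the same symmetry type. Our main result is the following.

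\begin{thm} \label{main thm}
Fix $d\ge1$, suppose that $n\al_n\to\infty$, and let $A=A(n)$ be $\al_n$-balanced in $\mf{M}_n(\bZ/p^d\bZ)$, where $\mf{M}_n$ is $\M_n$, $\Sym_n$ or $\Alt_n$. Then $\bP(|S(A)|\le\ell)\to1$ and
$$
\lim_{n\to\infty}\dtv\big((\Phi(A),\cok(A)),\ (\Phi(A),\cok(A^\sharp))\big)=0.
$$
\end{thm}

Here $\dtv$ is the total variation distance between the laws. The theorem applies to a matrix over $\zp$ modulo every power of $p$. It says that the distributions of the entries affect the cokernel only through the frozen data. If $n\al_n$ is bounded, then in general no set of $o(n)$ indices has this property (Proposition \ref{prop_sharp}).

The law of $\cok(A^\sharp)$ can often be written down. For $A\in\mf{M}_n(\zp)$, let $s$ and $s'$ be the dimensions of the spans of the sparse left and right null vectors of $A \bmod p$. We call $A$ \emph{liftable} if each of these vectors is the reduction of a sparse left, respectively right, null vector of $A$. Given $(s,s')$, let $\mc{X}=\zp^f\times\mc{T}$, where $\mc{T}$ has law $\mu$ and
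$$
(f,\mu)=\begin{cases}
(\max(s,s'),\ \mu_{|s-s'|}) & \text{if } \mf{M}_n=\M_n,\\
(s,\ \msym) & \text{if } \mf{M}_n=\Sym_n,\\
(s+\kappa,\ \malt_\kappa) & \text{if } \mf{M}_n=\Alt_n, \text{ where } \kappa\in\{0,1\} \text{ and } \kappa\equiv n-s \pmod 2.
\end{cases}
$$

\begin{thm} \label{thm_explicit}
Suppose that $n\al_n\to\infty$ and let $A=A(n)$ be $\al_n$-balanced in $\mf{M}_n(\zp)$.
\begin{enumerate}
\item We have $\dtv\big((s,s',\cok(A)\otimes\fp),\,(s,s',\mc{X}\otimes\fp)\big)\to0$.
\item If $\bP(A\text{ is liftable})\to1$, then $\dtv\big((s,s',\cok(A)),\,(s,s',\mc{X})\big)\to0$.
\end{enumerate}
\end{thm}

The next corollary contains Theorem \ref{thm_JLY}. The non-symmetric case of its last sentence is Shen's result.

\begin{cor} \label{cor_criterion}
Suppose that $n\al_n\to\infty$ and let $A(n)$ be $\al_n$-balanced in $\mf{M}_n(\zp)$. The conclusion of Theorem \ref{thm_JLY} holds if and only if $\bP(s=s'=0)\to1$. This condition is satisfied whenever $n\al_n-\log n\to\infty$.
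\end{cor}

Say that a random matrix in $\mf{M}_n(\zp)$ has \emph{density} $q\in(0,1/2]$ if its free entries are independent and each is $0$ with probability $1-q$ and a unit otherwise. The laws of the units are arbitrary, so Bernoulli matrices are included. Such a matrix is $q$-balanced.

\begin{thm} \label{thm_sparse}
Let $A(n)\in\mf{M}_n(\zp)$ have density $q_n$, where $nq_n\to\infty$. Then $A(n)$ is liftable with probability tending to $1$, and the following hold.
\begin{enumerate}
\item If $\mf{M}_n=\Sym_n$, the torsion subgroup of $\cok(A(n))$ converges in distribution to $\msym$.
\item Suppose that $nq_n-\log n\to t\in\bR$. Put $\pi_j=e^{-e^{-t}}e^{-tj}/j!$ and $\pi_{-1}=0$. For every $f\ge0$ and every finite abelian $p$-group $H$,
$$
\lim_{n\to\infty}\bP(\cok(A(n))\cong\zp^f\times H)=\begin{cases}
\sum_{\max(i,j)=f}\pi_i\pi_j\,\mu_{|i-j|}(H) & \text{if } \mf{M}_n=\M_n,\\
\pi_f\,\msym(H) & \text{if } \mf{M}_n=\Sym_n,\\
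\pi_f\,\malt_0(H)+\pi_{f-1}\,\malt_1(H) & \text{if } \mf{M}_n=\Alt_n,
\end{cases}
$$
where the last limit is taken along $n\equiv f\pmod 2$.
\item Suppose that $nq_n-\log n\to-\infty$. If $\mf{M}_n=\M_n$, then $\cok(A(n))$ is torsion-free with probability tending to $1$. If $\mf{M}_n=\Alt_n$, its torsion subgroup converges in distribution to $\frac12(\malt_0+\malt_1)$.
\end{enumerate}
\end{thm}

Thus the threshold for universality of the torsion in the symmetric model is $\frac1n$ rather than $\frac{\log n}{n}$. For bounded $nq_n$ we show that universality of the torsion can fail, but we do not determine the limiting distribution.

Our Fourier expansion, and its analysis by popular values and isotropic subgroups, come from \cite{Lee25, JLY26}. Two difficulties arise below their threshold. First, sparse null vectors can make the moments diverge, so we have to condition on the defect set, and this destroys the independence of the entries. We write the indicator of the conditioning event as a signed sum of $e^{o(n)}$ terms, each depending only on the diagonal and $o(n)$ rows and columns. The Fourier terms far from every isotropic subgroup are small enough to absorb this loss. The remaining terms are evaluated for each matrix separately, without taking expectations.

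Second, the conditional cokernels need not be tight and the frozen rows are arbitrary, so the usual moment theorems do not apply. We recenter the cokernel, bound its fluctuations by $d$ coranks over $\fp$, and recover the distribution by polynomial interpolation. This step adapts Wood's treatment of the moment problem \cite[Section 8]{Woo17}. Recentering a growing random group is an idea also used in \cite{NVP24}.

Section \ref{Sec2} develops the properties of the defect set, and Section \ref{Sec3} computes the conditional moments. Theorem \ref{main thm} is proved in Section \ref{Sec4}. Theorems \ref{thm_explicit} and \ref{thm_sparse} and Corollary \ref{cor_criterion} are deduced in Section \ref{Sec5}, and Section \ref{Sec6} shows that the range is optimal.

\section{The defect set} \label{Sec2}

\subsection{Setting} \label{Sub21}
In Sections \ref{Sec2}--\ref{Sec4}, $A$ is as in Theorem \ref{main thm} and we use the following notation.
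\begin{itemize}
\item $R=\bZ/p^d\bZ$, $\ze=\exp(2\pi i/p^d)$ and $\al=\al_n$. A bar denotes reduction modulo $p$, and $N[p]$ is the $p$-torsion of a module $N$. ``With high probability'' means with probability tending to $1$.
\item By \eqref{eq_ell}, $\al\ell\to\infty$. There are $e^{o(n)}$ subsets of $[n]$ of size $O(\ell)$, and $e^{o(n)}$ vectors over a fixed finite group with $O(\ell)$ nonzero coordinates.
\item $\ve=0,1,-1$ in the non-symmetric, symmetric and alternating case, respectively.
\item $\Delta\in R^n$ is the diagonal of $A$. We put $\mc{C}=R$ if $\ve=1$, and $\mc{C}=0$ otherwise. The terms $c\Delta$ with $c\in\mc{C}$ below serve to handle symmetric matrices at $p=2$.
\item For $V\subseteq[n]$, the \emph{$V$-data} are $\Delta$ and the entries with row or column index in $V$.
\item For $S_0\subseteq[n]$ with $|S_0|\le\ell$, we put $m=n-|S_0|$ and write
\begin{equation} \label{eq_block}
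A=\begin{pmatrix}K&A_{12}\\A_{21}&A_{22}\end{pmatrix},
\end{equation}
where $A_{22}$ is indexed by $S_0$. The diagonal of $K$ is $\Delta'$, and $K^\sharp$ is uniform in $\mf{M}_m(R)$.
\item Using the Smith normal form, we choose free direct summands $Y\supseteq\im A_{12}$ and $Y'\supseteq\im A_{21}^T$ of $R^m$ with $Y[p]=(\im A_{12})[p]$ and $Y'[p]=(\im A_{21}^T)[p]$. They have rank at most $\ell$, and we take $Y'=Y$ if $\ve\ne0$.
\item The $S_0$-data are \emph{regular} if $c\Delta'\notin\im A_{12}$ for every nonzero $c\in\mc{C}$.
\end{itemize}

We use the estimate $|\bE(\ze^{b\xi})|\le\exp(-\al/p^{2d})$, valid for $\al$-balanced $\xi\in R$ and nonzero $b\in R$ \cite[Lemma 2.2]{Woo19}. We also need the following bound, a counterpart for atoms of \cite[Lemma 2.6]{She26b}.

\begin{lem} \label{lem_atom}
Let $\xi_1,\ldots,\xi_u\in R$ be independent and $\al$-balanced, and let $b_1,\ldots,b_u\in R$ be nonzero. Then $\sum b_i\xi_i$ takes each value with probability at most $\theta_u:=\frac12(1+(1-2\al)^u)$.
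\end{lem}

\begin{proof}
Every atom of $b_i\xi_i$ is at most $1-\al$. Let $\theta$ be the largest atom of a partial sum. If $\theta\le\frac12$, this remains true after adding the next term. Otherwise the other atoms are at most $1-\theta$, so the atoms of the next partial sum are at most $(1-\al)\theta+\al(1-\theta)=\frac12+(1-2\al)(\theta-\frac12)$.
\end{proof}

\subsection{A gap in the support sizes} \label{Sub22}
Let $\mc{G}$ be the event that, for all $x\in R^n$, $c\in\mc{C}$ and $M\in\{A,A^T\}$,
$$
|\supp x\cup\supp(Mx-c\Delta)|\le5\ell\quad\Longrightarrow\quad|\supp x|\le\ell/4.
$$

\begin{lem} \label{lem_gap}
$\bP(\mc{G}^c)\le2^{-n+o(n)}$.
\end{lem}

\begin{proof}
There are $e^{o(n)}$ choices of $c$, $M$, a set $V$ with $|V|\le5\ell$, and a vector $x$ supported in $V$ with $|\supp x|>\ell/4$. Given $\Delta$, the coordinates $(Mx)_j$ with $j\notin V$ are independent. By Lemma \ref{lem_atom}, each equals $c\Delta_j$ with probability at most $\frac12+o(1)$.
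\end{proof}

For $T\subseteq[n]$, call $V\subseteq[n]$ \emph{$T$-closed} if every $i\in V$ lies in the support of some $x$ supported in $V$ such that $Mx-c\Delta$ is supported in $V\cup T$ for some $c\in\mc{C}$ and $M\in\{A,A^T\}$. This property depends only on the $V$-data and is preserved by unions. Let $S_T$ be the union of the $T$-closed sets of size at most $\ell$, and let $S^+=S_\emptyset$. Then $S\subseteq S^+\subseteq S_T$.

\begin{lem} \label{lem_small}
On $\mc{G}$, every $T$-closed set $V$ with $|V\cup T|\le5\ell$ satisfies $|V|\le\ell$. In particular, $|S_T|\le\ell$ if $|T|\le3\ell$.
\end{lem}

\begin{proof}
For fixed $M$, the vectors $x$ allowed in the definition form a group, and each has at most $\ell/4$ nonzero coordinates. A uniform element of this group is nonzero at any given point of the union of the supports with probability at least $\frac12$. Hence this union has at most $\ell/2$ points. There are two choices of $M$, so $|V|\le\ell$. For the last claim, add the sets that make up $S_T$ one at a time.
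\end{proof}

\begin{lem} \label{lem_regular}
With high probability, $\mc{G}$ holds and the $S^+$-data are regular. On this event $S^+=S$, and the following holds for $S_0=S^+$. Let $x\in R^m$ have at most $2\ell$ nonzero coordinates and let $c\in\mc{C}$. If $Kx-c\Delta'\in Y$, then $x=0$ and $c=0$. If $K^Tx\in Y'$, then $x=0$.
\end{lem}

\begin{proof}
Regularity is automatic unless $\ve=1$. In that case fix $T$ with $|T|=3\ell$. The set $S_T$ does not depend on the entries $\Delta_j$ with $j\in T$. Condition on all the other entries, and assume that $|S_T|\le\ell$, as is the case on $\mc{G}$. Put $T'=T\setminus S_T$, so that $|T'|\ge2\ell$. If the $S^+$-data are not regular, then $p^{d-1}\Delta_{T'}$ lies in the column span of the $T'\times S_T$ submatrix of $A$. Thus $\ol{\Delta}_{T'}$ lies in a fixed subspace of dimension at most $\ell$. On this subspace some $\ell$ coordinates determine the others, so, as in Odlyzko's lemma \cite{Odl88}, the probability is at most $(1-\al)^\ell=o(1)$.

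Now assume $\mc{G}$ and regularity. Every vector witnessing that $S^+$ is $\emptyset$-closed does so with $c=0$. Hence $S^+$ is self-contained and $S^+=S$.

Suppose that $Kx-c\Delta'\in Y$ with $(x,c)\ne0$. After multiplying by a power of $p$, we may assume that $(x,c)$ is nonzero and killed by $p$. Then $Kx-c\Delta'\in Y[p]$, so it equals $-A_{12}v$ for some $v\in R^{S_0}$. The vector $A\binom{x}{v}-c\Delta$ is supported in $S^+$, so $S^+\cup\supp x$ is $\emptyset$-closed. Its size is at most $3\ell$, hence at most $\ell$ by Lemma \ref{lem_small}. It is therefore contained in $S^+$, which means $x=0$. Regularity now gives $c=0$, a contradiction. The argument for $K^T$ is the same.
\end{proof}

\subsection{A sieve} \label{Sub23}

\begin{lem} \label{lem_sieve}
Let $|S_0|\le\ell$. There are random variables $b_V$, indexed by the sets $V\supseteq S_0$ with $|V|\le\ell$, such that $b_V$ is a function of the $V$-data, $|b_V|\le2^\ell$, and $\one_{S^+=S_0}=\sum_Vb_V$ on $\mc{G}$.
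\end{lem}

\begin{proof}
Let $V^\circ$ be the largest $\emptyset$-closed subset of $V$, and for any $V$ put
$$
b_V=\sum_{V'\subseteq V}(-1)^{|V\setminus V'|}\one_{(V')^\circ=S_0}.
$$
This is a function of the $V$-data, and it vanishes unless $V\supseteq S_0$. If there is an $i\in V\setminus V^\circ$, then adding $i$ to or removing $i$ from $V'\subseteq V$ does not change $(V')^\circ$, so $b_V=0$. Thus a set $V$ with $|V|\le\ell$ and $b_V\ne0$ is contained in $S^+$. On $\mc{G}$ we have $|S^+|\le\ell$, so M\"obius inversion gives $\sum_{|V|\le\ell}b_V=\sum_{V\subseteq S^+}b_V=\one_{S^+=S_0}$.
\end{proof}

Let $\phi$ range over the pairs consisting of a set $S_0$ with $|S_0|\le\ell$ and a regular value of the $S_0$-data. Let $\mc{E}_\phi$ be the event that $\mc{G}$ holds, $S^+=S_0$, and the $S_0$-data take this value. We discard those $\phi$ for which $\bP(\mc{E}_\phi)=0$. By Lemma \ref{lem_regular}, the events $\mc{E}_\phi$ are disjoint, their total probability is $1-o(1)$, and $\Phi(A)$ is constant on each of them.

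\section{The conditional moments} \label{Sec3}

\subsection{A general formula} \label{Sub31}
Fix a finite $R$-module $G$ with a perfect symmetric pairing $\cdot:G\times G\to R$, extended to $G^m$ by summing over the coordinates. Let $|S_0|\le\ell$, and let $y\in Y\otimes G$ and $y'\in Y'\otimes G$, viewed in $G^m$, be functions of the $S_0$-data. We study
\begin{equation} \label{eq_Sigma}
\Sigma(K):=\sum_{g\in G^m,\ Kg=y}\ze^{-y'\cdot g}=\frac1{|G|^m}\sum_{g,h\in G^m}\ze^{h\cdot Kg-h\cdot y-y'\cdot g}.
\end{equation}
All estimates in this section are uniform in $S_0$, $y$ and $y'$.

Following \cite{JLY26}, write $\mb{g}_k=(g_k,h_k)\in G^2$ and put
$$
B((a,b),(a',b'))=b\cdot a'+\ve\,a\cdot b',\qquad U(a,b)=\begin{cases}a\cdot b&\text{if }\ve=1,\\0&\text{otherwise.}\end{cases}
$$
The coefficient of an off-diagonal free entry $K_{kl}$ in $h\cdot Kg$ is $B(\mb{g}_k,\mb{g}_l)$. A subset of $G^2$ is \emph{isotropic} if $B$ vanishes on all pairs of its elements, equal or not. If $\ve=0$, let $\mc{W}$ be the set of subgroups $W_1\times W_1^\perp$ with $W_1\le G$. If $\ve\ne0$, then $B$ is perfect, and we let $\mc{W}$ be the set of subgroups $W\le G^2$ with $W=W^\perp$. All members of $\mc{W}$ have order $|G|$. Let $\mc{W}_0\subseteq\mc{W}$ consist of those on which $U$ vanishes.

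Every isotropic set lies in a member of $\mc{W}$, and in a member of $\mc{W}_0$ if $U$ vanishes on it. This is clear if $\ve=0$. If $\ve\ne0$ and the set generates $W$, one can take
\begin{equation} \label{eq_extend}
W+((G\times0)\cap W^\perp),
\end{equation}
which is its own orthogonal complement by the modular law.

For the uniform matrix, $\bE(\ze^{h\cdot K^\sharp g})$ is $1$ if $\{\mb{g}_1,\ldots,\mb{g}_m\}$ is isotropic and $U$ vanishes on it, and is $0$ otherwise. Distinct members of $\mc{W}$ share at most $|G|/2$ elements. Therefore
\begin{equation} \label{eq_Haar}
\bE(\Sigma(K^\sharp))=\Sigma_0+O(2^{-m}),\quad\text{where}\quad\Sigma_0:=\sum_{W\in\mc{W}_0}\frac1{|G|^m}\sum_{(\mb{g}_k)\in W^m}\ze^{-h\cdot y-y'\cdot g}.
\end{equation}

A tuple $(\mb{g}_k)$ is \emph{near} $W\in\mc{W}$ if at most $2\ell$ of its coordinates lie outside $W$, and it is \emph{far} if it is near no member of $\mc{W}$. This splits the right side of \eqref{eq_Sigma} as $\Snear+\Sfar$. At most $e^{o(n)}|G|^m$ tuples are near a given $W$, so $|\Snear|\le e^{o(n)}$ for every $K$.

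\subsection{Main term} \label{Sub32}

\begin{lem} \label{lem_near}
On each event $\mc{E}_\phi$ we have $|\Snear-\Sigma_0|\le2^{-n+o(n)}$.
\end{lem}

\begin{proof}
At most $e^{o(n)}(|G|/2)^m$ tuples are near two distinct members of $\mc{W}$, so we may treat each $W\in\mc{W}$ separately. The tuples near $W$ form a union of cosets $\mb{x}+W^m$. We claim that the sum in \eqref{eq_Sigma} over such a coset vanishes unless $\mb{x}\in W^m$ and $W\in\mc{W}_0$. In that case $h\cdot Kg=0$ on the coset and we obtain the term of $\Sigma_0$ indexed by $W$, so the claim proves the lemma.

Suppose first that $\ve\ne0$. The function $U$ is additive on $W$, so $U=B(\,\cdot\,,\omega)$ on $W$ for some $\omega\in G^2$. We take $\omega=0$ if $\ve=-1$. Put $\mb{y}=(y,\ve y')\in Y\otimes G^2$. Up to a term independent of $\mb{w}\in W^m$, the exponent in \eqref{eq_Sigma} at $\mb{x}+\mb{w}$ is
$$
\sum_kB\big(\mb{w}_k,\ (K\mb{x})_k+K_{kk}\omega-\mb{y}_k\big).
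$$
Since $W^\perp=W$, the sum over $\mb{w}$ vanishes unless $K\mb{x}+\Delta'\omega-\mb{y}\in W^m$. If this holds, then $K\chi(\mb{x})+\chi(\omega)\Delta'\in Y$ for every homomorphism $\chi:G^2/W\to R$. The vector $\chi(\mb{x})$ has at most $2\ell$ nonzero coordinates, so Lemma \ref{lem_regular} gives $\chi(\mb{x})=0$ and $\chi(\omega)=0$. As $\chi$ is arbitrary, $\mb{x}\in W^m$ and $\omega\in W$. The latter means that $W\in\mc{W}_0$.

If $\ve=0$, write $W=W_1\times W_1^\perp$ and $\mb{x}=(g,h)$. The sum over the coset vanishes unless $Kg-y\in W_1^m$ and $K^Th-y'\in(W_1^\perp)^m$. Applying the homomorphisms $G/W_1\to R$ and $G/W_1^\perp\to R$ and using Lemma \ref{lem_regular}, we again get $\mb{x}\in W^m$.
\end{proof}

\subsection{Error term} \label{Sub33}

\begin{lem} \label{lem_far}
Let $V\supseteq S_0$ and $|V|\le\ell$. For all large $n$, we have $|\bE(\Sfar\mid V\text{-data})|\le e^{-n}$. Moreover, $\bE(|\Sfar|^2)\le e^{o(n)}$.
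\end{lem}

\begin{proof}
Given a far tuple, consider the values that it takes at least $\ell/|G|^2$ times on $[n]\setminus V$. At most $2\ell$ coordinates carry any other value, so these popular values do not form an isotropic set. Hence at least $c_G\ell^2$ off-diagonal free entries outside the rows and columns in $V$ have a nonzero coefficient in $h\cdot Kg$, where $c_G>0$ depends only on $G$. These entries are independent of the $V$-data. Summing over the far tuples gives
$$
|\bE(\Sfar\mid V\text{-data})|\le|G|^m\exp(-c_G\al\ell^2/p^{2d}),
$$
which is at most $e^{-n}$ for large $n$ by \eqref{eq_ell}.

Next, $|\Sigma(K)|^2\le\#\{g\in G^m:Kg=0\}^2$. The right side is the sum \eqref{eq_Sigma} for the module $G^2$ with $y=y'=0$. Its expectation is at most $e^{o(n)}$, by the first part and the bound on $\Snear$. Since $|\Sfar|\le|\Sigma(K)|+e^{o(n)}$, the second claim follows.
\end{proof}

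\begin{prop} \label{prop_moment}
For every fixed $G$,
$$
\sum_\phi\bP(\mc{E}_\phi)\max_{y,y'}\big|\bE(\Sigma(K)\mid\mc{E}_\phi)-\bE(\Sigma(K^\sharp))\big|\le2^{-n/2+o(n)}.
$$
\end{prop}

\begin{proof}
By \eqref{eq_Haar} and Lemma \ref{lem_near}, it suffices to bound $\sum_\phi\max_{y,y'}|\bE(\Sfar\one_{\mc{E}_\phi})|$. There are $e^{o(n)}$ sets $S_0$, so we may fix one. Choose maximizers $y,y'$ as functions of the $S_0$-data. For a suitable complex function $\psi$ of the $S_0$-data with $|\psi|\le1$, vanishing on data that are not regular, the sum equals
$$
\bE(\psi\,\Sfar\one_{\mc{G}}\one_{S^+=S_0})=\sum_V\bE(\psi\,b_V\Sfar)-\sum_V\bE(\psi\,b_V\Sfar\one_{\mc{G}^c}).
$$
Here we used Lemma \ref{lem_sieve}. There are $e^{o(n)}$ sets $V$, and $\psi b_V$ is a function of the $V$-data of size at most $e^{o(n)}$. The first sum on the right is therefore at most $e^{-n+o(n)}$ in absolute value, by Lemma \ref{lem_far}. By the Cauchy--Schwarz inequality and Lemmas \ref{lem_gap} and \ref{lem_far}, the second is at most $2^{-n/2+o(n)}$.
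\end{proof}

\subsection{Counting tuples of a given type} \label{Sub34}
Let $N(K)=\{x\in R^m:Kx\in Y\}$. For $x\in N(K)$, put
$$
\partial x=(\eta\mapsto\eta^Tx,\ Kx)\in\Hom(Y',R)\times Y.
$$
The \emph{type} $\tau(\mb{x})$ of a tuple $\mb{x}=(x_1,\ldots,x_r)\in N(K)^r$ consists of $\partial x_1,\ldots,\partial x_r$ and the module of relations $\{a\in R^r:\sum a_ix_i=0\}$. Let $N_\tau(K)$ be the number of $r$-tuples of type $\tau$, and put
$$
D_r(\phi)=\sum_\tau\big|\bE(N_\tau(K)\mid\mc{E}_\phi)-\bE(N_\tau(K^\sharp))\big|.
$$

\begin{cor} \label{cor_types}
For every fixed $r$, we have $\sum_\phi\bP(\mc{E}_\phi)D_r(\phi)\to0$.
\end{cor}

\begin{proof}
By M\"obius inversion on the submodules of $R^r$, each $N_\tau$ is a bounded linear combination of counts of tuples with prescribed $\partial x_i$ whose relations contain a given $J\le R^r$. Let $G=J^\perp\le R^r$, and let $(\eta_j)$ be a basis of $Y'$. Regarding a tuple as an element of $(R^r)^m$, such a count has the form
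$$
\#\{g\in G^m:Kg=y,\ \eta_j^Tg=z_j\text{ for all }j\},\qquad y\in Y^r,\ z_j\in R^r.
$$
It is zero for every $K$ unless all $z_j$ lie in $G$ and $y\in G^m\cap Y^r=Y\otimes G$. In that case it is the average of $\ze^{\sum a_j\cdot z_j}\Sigma(K)$ over all $a_j\in G$, with $y'=\sum\eta_j\otimes a_j$. There are $e^{o(n)}$ types, so Proposition \ref{prop_moment} completes the proof.
\end{proof}

\section{From the moments to the distribution} \label{Sec4}

In this section we prove the following statement, and then deduce Theorem \ref{main thm}.

\begin{prop} \label{prop_unique}
For each $n$ in an infinite set, fix the blocks $A_{12},A_{21},A_{22}$ in \eqref{eq_block} and the modules $Y,Y'$, and let $K$ be any random matrix in $\mf{M}_m(R)$. Let $A$ and $A^\sharp$ be formed from $K$ and $K^\sharp$. Suppose that for every $r$,
\begin{equation} \label{eq_hyp}
\sum_\tau|\bE(N_\tau(K))-\bE(N_\tau(K^\sharp))|\to0,
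\end{equation}
where $\tau$ ranges over the types of $r$-tuples. Then $\dtv(\cok(A),\cok(A^\sharp))\to0$.
\end{prop}

\subsection{Some lemmas} \label{Sub41}
Put $R_a=\bZ/p^a\bZ$ for $1\le a\le d$, and let $\Gamma_K=\{(x,Kx)\}$ be the graph of $K$ over $R_a$. If $\ve\ne0$, we equip $R_a^m\times R_a^m$ with the perfect pairing
$$
\beta((x,\xi),(x',\xi'))=x^T\xi'-\ve\,x'^T\xi.
$$
In this section a submodule is \emph{isotropic} if $\beta$ vanishes on it and, when $\ve=-1$, so does the quadratic form $x^T\xi$. The graph $\Gamma_K$ is isotropic. We call a subspace $I\le\fp^{2m}$ \emph{admissible} if $\dim I=m$,
$$
\ol{Y'}^\perp\times0\subseteq I\subseteq\fp^m\times\ol{Y},
$$
and $I$ is isotropic when $\ve\ne0$. For such $I$, put $Z_I=\dim(\Gamma_{\ol{K}}\cap I)$.

\begin{lem} \label{lem_center}
For $1\le a\le d$ there are a submodule $L_a$ with $Y'^\perp\times0\subseteq L_a\subseteq R_a^m\times Y$ modulo $p^a$, an integer $\nu_a\ge0$, and an admissible subspace $I_a$, none depending on $K$, such that
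$$
X_a:=\log_p|\Gamma_K\cap L_a|-\nu_a\quad\text{satisfies}\quad0\le X_a\le aZ_{I_a}
$$
and $X_1,\ldots,X_d$ determine $\cok(A)$.
\end{lem}

\begin{proof}
Work over $R_a$ and put
$$
L_a=\{(x,-A_{12}v):A_{21}x+A_{22}v=0\}.
$$
The map $(x,v)\mapsto(x,-A_{12}v)$ sends $\ker A$ onto $\Gamma_K\cap L_a$, and its kernel $\ker A_{12}\cap\ker A_{22}$ does not depend on $K$. Since $|\ker A|=|\cok(A)\otimes R_a|$, the numbers $|\Gamma_K\cap L_a|$ determine $\cok(A)$.

For $0\le j<a$, let $L_{a,j}=\{\ol{\mb{v}}:\mb{v}\in R_a^{2m},\ p^j\mb{v}\in L_a\}$. These are the graded pieces of $L_a$ for the filtration by the modules $p^jR_a^{2m}$, and
\begin{equation} \label{eq_flag}
\ol{Y'}^\perp\times0\subseteq L_{a,0}\subseteq\cdots\subseteq L_{a,a-1}\subseteq\fp^m\times\ol{Y}.
\end{equation}
We claim that some admissible $I_a$ is comparable under inclusion with every term of \eqref{eq_flag}. If $\ve=0$, refine \eqref{eq_flag} to a complete flag and take its member of dimension $m$.

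Let $\ve\ne0$. For two solutions $(x,v)$ and $(x',v')$ of the equation defining $L_a$, we have $x^TA_{12}v'=-v^TA_{22}v'$. It follows that $L_a$ is isotropic. A matrix and its transpose have images of equal size, so this equation has $p^{am}|\ker A_{12}\cap\ker A_{22}|$ solutions, and $|L_a|=p^{am}$. Isotropy of $L_a$ implies that $L_{a,i}\perp L_{a,j}$ if $i+j<a$, and that $L_{a,j}$ is isotropic if $2j<a$. Since $\sum_j\dim L_{a,j}=am$, we obtain $L_{a,j}^\perp=L_{a,a-1-j}$. Now let $I_a$ be an isotropic subspace of dimension $m$ containing $L_{a,\lfloor(a-1)/2\rfloor}$, constructed as in \eqref{eq_extend}. This proves the claim.

Put $\nu_a=\sum_j\max(0,\dim L_{a,j}-m)$. The $j$-th graded piece of $\Gamma_K\cap L_a$ lies in $\Gamma_{\ol{K}}\cap L_{a,j}$, whose dimension is at most $Z_{I_a}+\max(0,\dim L_{a,j}-m)$. Hence $X_a\le aZ_{I_a}$. For the lower bound, we may assume that $\nu_a>0$. Let $j$ be the least index with $\dim L_{a,j}>m$. The subgroups $p^j\Gamma_K$ and $L_a\cap p^jR_a^{2m}$ of $p^jR_a^{2m}$ have orders $p^{m(a-j)}$ and $p^{m(a-j)+\nu_a}$. They therefore share at least $p^{\nu_a}$ elements.
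\end{proof}

For $\mb{x}\in(R^m)^r$, let $F\le\fp^m$ be defined by $p^{d-1}F=\langle x_1,\ldots,x_r\rangle[p]$, and let $\Gamma_0$ be the graph of $\ol{K}$ restricted to $F$. Thus $\Gamma_0$ is determined by $\mb{x}$ and $K\mb{x}$. For admissible $I$, put $z(\mb{x})=\dim(\Gamma_0\cap I)\le r$. Write $\Pi_k(t)=\prod_{i=0}^{k-1}(p^t-p^i)$ for the number of linearly independent $k$-tuples in $\fp^t$.

\begin{lem} \label{lem_planted}
Let $I$ be admissible, and condition $K^\sharp$ on any value of $K^\sharp\mb{x}$. Then
$$
\bE\big(\Pi_k(Z_I-z(\mb{x}))\big)\le\begin{cases}p^{\binom k2}&\text{if }\ve\ne-1,\\p^{\binom{k+1}2}&\text{if }\ve=-1.\end{cases}
$$
If $\ve=-1$, the parity of $Z_I$ does not depend on $K$.
\end{lem}

\begin{proof}
Let $f=\dim F$. In a suitable basis $(\mb{e}_i)$ of $R^m$, the span of $\mb{x}$ is $\bigoplus_{i\le f}p^{b_i}R\mb{e}_i$ with $b_i<d$. The conditioning fixes the first $f$ columns modulo $p$ and does not involve the free entries outside these columns (and the corresponding rows, if $\ve\ne0$). So $\ol{K}^\sharp$ is uniform among the matrices in $\mf{M}_m(\fp)$ whose graph contains $\Gamma_0$.

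Let $I_1$ be a complement of $\Gamma_0\cap I$ in $I$ if $\ve=0$, and in $I\cap\Gamma_0^\perp$ if $\ve\ne0$. Then $Z_I-z(\mb{x})=\dim(\Gamma_{\ol{K}}\cap I_1)$. We have $\dim I_1\le m$, and $\dim I_1\le m-f$ if $\ve\ne0$ because $I_1\oplus\Gamma_0$ is isotropic. If $k$ independent vectors of $I_1$ lie in $\Gamma_{\ol{K}}$, their first components are independent modulo $F$. Counting the entries that are then prescribed, the probability of this event is either $0$ or
$$
p^{-km},\qquad p^{-k(m-f)+\binom k2},\qquad p^{-k(m-f)+\binom{k+1}2}
$$
for $\ve=0,1,-1$, respectively. Summing over the $k$-tuples in $I_1$ gives the bound.

Let $\ve=-1$, and let $E$ be the projection of $I$ to the first factor. Then $I\cap(0\times\fp^m)=0\times E^\perp$, and $\vartheta(x',x)=x'^T\xi$, for $x'\in E$ and $(x,\xi)\in I$, is a well-defined alternating form on $E$. The space $\Gamma_{\ol{K}}\cap I$ is isomorphic to the radical of the alternating form $x'^T\ol{K}x-\vartheta(x',x)$ on $E$. Hence $Z_I\equiv\dim E\pmod 2$.
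\end{proof}

Taking $r=0$ shows that $\bE(p^{kZ_I})=O(1)$ for $K^\sharp$, for every fixed $k$.

\subsection{Proof of Proposition \ref{prop_unique}} \label{Sub42}
All functions below are sequences indexed by $n$. A \emph{test function} is one of the form
\begin{equation} \label{eq_test}
P(K)=\sum_{\mb{x}\in N(K)^r}w(\tau(\mb{x})),
\end{equation}
where $r$ is fixed, $0\le w\le O(1)$ and $\bE(P(K^\sharp))=O(1)$. Let $\mc{P}$ be the space of finite linear combinations of test functions with bounded coefficients. Let $\mc{A}$ be the closure of $\mc{P}$ for the seminorm
$$
\|\varphi\|=\limsup_n\big(\bE|\varphi(K)|+\bE|\varphi(K^\sharp)|\big).
$$
By \eqref{eq_hyp}, $\bE(\varphi(K))-\bE(\varphi(K^\sharp))\to0$ for all $\varphi\in\mc{P}$, and hence for all $\varphi\in\mc{A}$.

Identify $R_a^m$ with $p^{d-a}R^m$. Since $Y'^\perp\times0\subseteq L_a\subseteq R_a^m\times Y$, the set $\Gamma_K\cap L_a$ corresponds to those $x\in N(K)$ with $p^ax=0$ that satisfy a condition on $\partial x$. The same holds for $\Gamma_{\ol{K}}\cap I$ with $a=1$, if $I$ is admissible. Thus $p^{X_a}$ and $p^{Z_I}$ are sums of the form \eqref{eq_test} with $r=1$ and $0\le w\le1$. It also follows that $z(\mb{x})$ depends only on the type of $\mb{x}$. A product of sums of the form \eqref{eq_test} has the same form, by concatenating tuples. Lemmas \ref{lem_center} and \ref{lem_planted} and H\"older's inequality now show that
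\begin{equation} \label{eq_poly}
\text{every monomial in } p^{X_1},\ldots,p^{X_d}\text{ is a test function.}
\end{equation}

\begin{lem} \label{lem_cutoff}
If $I$ is admissible, $j\ge0$ is fixed and $\varphi\in\mc{A}$, then $\one_{Z_I=j}\,\varphi\in\mc{A}$.
\end{lem}

\begin{proof}
Multiplication by $\one_{Z_I=j}$ does not increase the seminorm, so we may assume that $\varphi=P$ is a test function. Splitting \eqref{eq_test} according to the value of $z(\mb{x})\le r$, we may also assume that $z(\mb{x})=z$ is constant on the tuples of nonzero weight. Apply Lemma \ref{lem_planted} to each term of \eqref{eq_test}, given the value of $K^\sharp\mb{x}$. For $K^\sharp$ this gives
\begin{equation} \label{eq_tilt}
\bE\big(P\,\Pi_k(Z_I-z)\big)\le M_k\,\bE(P),
\end{equation}
where $M_k$ is the bound in that lemma. Hence $p^{kZ_I}P$ is a test function for every $k$, and $Q(p^{Z_I-z})P\in\mc{P}$ for every polynomial $Q$ of bounded degree with bounded coefficients.

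Let $t_0<t_1<\cdots$ list the nonnegative integers if $\ve\ne-1$, and those of the same parity as $Z_I-z$ if $\ve=-1$. Whenever $P\ne0$, the number $Z_I-z$ is one of the $t_i$. So we may assume that $j'=j-z$ is one of them, since otherwise $\one_{Z_I=j}P=0$. For $k\ge j$, put
$$
Q_k(x)=\prod_{0\le i\le k,\ t_i\ne j'}\frac{x-p^{t_i}}{p^{j'}-p^{t_i}}.
$$
The denominator has absolute value at least $\frac14\prod_{i\le k,\ t_i>j'}p^{t_i}$. At $x=p^t$ with $t>t_k$, the numerator lies between $0$ and $\Pi_k(t)$. Therefore, for every $t\in\{t_0,t_1,\ldots\}$,
$$
|Q_k(p^t)-\one_{t=j'}|\le C_j\,p^{-(t_0+\cdots+t_k)}\,\Pi_k(t),\qquad C_j=4p^{j(j+1)/2}.
$$
We have $t_0+\cdots+t_k=\binom{k+1}2$ if $\ve\ne-1$, and $t_0+\cdots+t_k\ge k(k+1)$ if $\ve=-1$. In both cases $p^{-(t_0+\cdots+t_k)}M_k\le p^{-k}$.

Thus $|Q_k(p^{Z_I-z})P-\one_{Z_I=j}P|$ is bounded pointwise by a member of $\mc{P}$ whose expectation for $K^\sharp$ is at most $C_jp^{-k}\bE(P(K^\sharp))$, by \eqref{eq_tilt}. Its expectation for $K$ is asymptotically the same. Letting $k\to\infty$ proves the lemma.
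\end{proof}

Fix nonnegative integers $j_a$ and $k_a$ for $1\le a\le d$. If $Z_{I_a}=j_a$, then $X_a\in\{0,\ldots,aj_a\}$. So the indicator of the event
$$
\{Z_{I_a}=j_a\text{ and }X_a=k_a\text{ for all }a\}
$$
is the product of $\prod_a\one_{Z_{I_a}=j_a}$ and a fixed polynomial in $p^{X_1},\ldots,p^{X_d}$. It belongs to $\mc{A}$ by \eqref{eq_poly} and Lemma \ref{lem_cutoff}. The probabilities of this event for $K$ and $K^\sharp$ therefore differ by $o(1)$. For $K^\sharp$ the vector $(Z_{I_a},X_a)_a$ is tight, so its two laws are at total variation distance $o(1)$. This vector determines the cokernel, which proves Proposition \ref{prop_unique}. \qed

\subsection{Proof of Theorem \ref{main thm}} \label{Sub43}
Lemmas \ref{lem_gap} and \ref{lem_small} give $|S|\le\ell$ with high probability. Let $\delta(\phi)$ be the total variation distance between the laws of $\cok(A)$ and $\cok(A^\sharp)$ given $\mc{E}_\phi$. Since $\Phi(A)$ is constant on $\mc{E}_\phi$, it suffices to prove that $\sum_\phi\bP(\mc{E}_\phi)\delta(\phi)\to0$.

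Suppose not. Then there are $\delta>0$ and infinitely many $n$ for which the events $\mc{E}_\phi$ with $\delta(\phi)\ge\delta$ have total probability at least $\delta$. By Corollary \ref{cor_types},
$$
\sum_\phi\bP(\mc{E}_\phi)\sum_{r\ge0}2^{-r}\min(1,D_r(\phi))\to0.
$$
We can therefore choose $\phi_n$ along these $n$ such that $\delta(\phi_n)\ge\delta$ and $D_r(\phi_n)\to0$ for every $r$. This contradicts Proposition \ref{prop_unique}, applied to the law of $K$ given $\mc{E}_{\phi_n}$. \qed

\section{Explicit limiting distributions} \label{Sec5}

\subsection{Proof of Theorem \ref{thm_explicit}} \label{Sub51}
Let $A\in\mf{M}_n(R)$ with $|S|\le\ell$, and use \eqref{eq_block} with $S_0=S$. The support of a null vector of $A$ is self-contained, and a null vector $x$ of $\ol{A}$ gives a null vector $p^{d-1}x$ of $A$ with the same support. Hence the sparse null vectors of $A$ and of $\ol{A}$ are exactly the null vectors supported in $S$. In particular, $s$, $s'$ and liftability over $R$ are determined by $\Phi(A)$.

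\begin{lem} \label{lem_split}
Suppose that $|S|\le\ell$ and that $A$ is liftable over $R$. Given $\Phi(A)$, the group $\cok(A^\sharp)$ is distributed as $R^s\times\cok(M)$, where $M$ is a uniform $(n-b-s)\times(n-b-s')$ matrix of the given symmetry type. Here $b\le2\ell$ is determined by $\Phi(A)$, and $b$ is even if $\ve=-1$.
\end{lem}

\begin{proof}
Lift bases of the sparse left and right null spaces of $\ol{A}$, and extend each to a basis of $R^S$. If $\ve\ne0$, make the same choices for rows and columns, here and below. This change of basis does not affect $K$, and it produces $s$ zero rows and $s'$ zero columns. Delete them, which splits off $R^s$ from the cokernel.

Now $\ol{A}_{12}$ is injective on the right kernel of $\ol{A}_{22}$. Choose a set $J$ of rows of $\ol{A}_{12}$ that restricts to a basis of the dual of this kernel. In the same way, choose a set $J'$ of columns of $\ol{A}_{21}$ for the left kernel of $\ol{A}_{22}$. Adjoining the rows $J$ and the columns $J'$ to $A_{22}$ gives a square submatrix, of size $b\le2\ell$.

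This submatrix is invertible for every $K$. Indeed, suppose that its reduction kills $(x,v)$, with $x$ supported in $J'$. Multiplying $\ol{A}_{21}x+\ol{A}_{22}v=0$ by the left kernel of $\ol{A}_{22}$ gives $x=0$. Then $v\in\ker\ol{A}_{22}$, and the rows $J$ give $v=0$. If $\ve=-1$, invertibility forces $b$ to be even. The Schur complement of this submatrix is the sum of the remaining block of $K^\sharp$ and a matrix of the same symmetry type that depends only on the other entries. It is therefore uniform.
\end{proof}

The Haar limits recalled in the introduction hold in total variation. The convergence to $\mu_u$ is uniform in $u$, because a Haar-random matrix with $u$ more columns than rows is surjective with probability $1-O(p^{-u})$. For the same reason, the measures $\mu_u$ form a tight family. Transposing such a matrix preserves the torsion of the cokernel and adds a free summand of rank $u$.

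Now let $A$ be as in Theorem \ref{thm_explicit}. These facts, Theorem \ref{main thm} and Lemma \ref{lem_split} give
\begin{equation} \label{eq_level}
\dtv\big((s,s',\cok(A)\otimes R),\ (s,s',\mc{X}\otimes R)\big)\to0,
\end{equation}
provided that $A \bmod p^d$ is liftable over $R$ with high probability. This is automatic for $d=1$, which proves (a).

Under the hypothesis of (b), \eqref{eq_level} holds for every $d$. If $A$ is liftable, then $\cok(A)$ has rank at least $f$; in the alternating case we use that this rank is congruent to $n$ modulo $2$. Consequently, if $\cok(A)\otimes R\cong R^f\times H$ with $p^{d-1}H=0$, then $\cok(A)\cong\zp^f\times H$. The upper limit of the distance in (b) is thus at most $\limsup_n\bP(p^{d-1}\mc{T}\ne0)$. By tightness, this tends to $0$ as $d\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor_criterion}} \label{Sub52}
If $s=s'=0$, then $A$ is liftable, so sufficiency follows from Theorem \ref{thm_explicit}(b). For necessity, use Theorem \ref{thm_explicit}(a). Outside the odd alternating case, the probability that $\ol{A}$ is invertible is the universal value times $\bP(s=s'=0)$, up to $o(1)$. In the odd alternating case, the probability that $\ol{A}$ has corank $1$ is
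$$
\malt_1(0)\,\bP(s=0)+\malt_0(0)\,\bP(s=1)+o(1),
$$
where $0$ denotes the trivial group, and $\malt_0(0)<\malt_1(0)$. In each case universality forces $\bP(s=s'=0)\to1$.

Now suppose that $\lambda:=n\al$ satisfies $\lambda-\log n\to\infty$. The following estimate uses only $\ell=o(n)$, so we may decrease $\al$ and assume that $\lambda\le\frac32\log n$. Apply Lemma \ref{lem_atom} to the coordinates outside the support. The expected number of nonzero sparse right, or left, null vectors of $\ol{A}$ is then at most
$$
\sum_{1\le u\le\ell}\binom nup^u\theta_u^{\,n-u}.
$$
The terms with $\al u>1$ contribute at most $e^{o(n)}((1+e^{-2})/2)^{n-\ell}=o(1)$. For $\al u\le1$ we use $\theta_u\le e^{-\al u}\cosh(\al u)\le\exp(-\al u+\al^2u^2/2)$, which bounds the $u$-th term by
$$
\Big(epne^{-\lambda}\cdot u^{-1}e^{\al u(1+\lambda/2)}\Big)^u.
$$
The function $u^{-1}e^{\al u(1+\lambda/2)}$ is log-convex and is $O(1)$ at $u=1$ and at $u=1/\al$. So the sum is $O(ne^{-\lambda})+o(1)=o(1)$. \qed

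\subsection{Proof of Theorem \ref{thm_sparse}} \label{Sub53}
Put $q=q_n$ and $\lambda=nq$. We first count minimal dependencies, in the spirit of \cite{CV10, DGM21}. A \emph{circuit} is a minimally dependent set of columns of $\ol{A}$; rows are treated in the same way. For a set $V$ of $u$ columns, let $\rho(V)$ be the number of rows that are nonzero on $V$. If $V$ is a circuit, then $\rho(V)\ge u-1$, and no row has exactly one nonzero entry in $V$. If $\rho(V)=u-1$, then the nonzero rows of these columns are independent modulo $p$, so the relation lifts to $\zp$ with support $V$.

By Lemma \ref{lem_atom}, the probability of a circuit with $1/(4q)<u\le\ell$ is at most $e^{o(n)}((1+e^{-1/2})/2)^{n-\ell}=o(1)$. So let $u\le\min(\ell,1/(4q))$ and put $\gamma=1/(4uq)\ge1$. Let $\rho_1$ count the nonzero free entries in $V\times V$, and let $\rho_2$ count the rows outside $V$ that are nonzero on $V$. For a circuit we have $\rho(V)\le\rho_1+\rho_2$, since each free entry occupies at most two positions. For $i\in\{0,1\}$, Markov's inequality for $\gamma^{\rho_1+\rho_2}$ bounds the probability that $V$ is a circuit with $\rho(V)\ge u-i$ by
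$$
\gamma^{i-u}(1+\gamma q)^{u^2}\Big((1-q)^u+\gamma\tbinom u2q^2\Big)^{n-u}\le\gamma^{i-u}e^{u/4}\Big(1-\tfrac34uq\Big)^{n-u}.
$$
Multiplying by $\binom nu\le(en/u)^u$, the expected number of such circuits is, for large $n$, at most
\begin{equation} \label{eq_circuit}
q^{-i}\big(14\lambda e^{-2\lambda/3}\big)^u.
\end{equation}

Take $i=0$ and sum over $u\ge1$. With high probability, the relation on every circuit of size at most $\ell$ lifts. A null vector of $\ol{A}$ is a linear combination of relations on circuits contained in its support. Hence $A$ is liftable with high probability, and Theorem \ref{thm_explicit}(b) applies. This proves (a).

In (b) we have $\lambda\sim\log n$, so the sum of \eqref{eq_circuit} over $u\ge2$ with $i=1$ is $n^{-1/3+o(1)}$. With high probability, $s$ and $s'$ are therefore the numbers of zero rows and zero columns. For $\M_n$, given $j$ rows and $j'$ columns all vanish with probability $(1-q)^{(j+j')n+O(1)}\sim(e^{-t}/n)^{j+j'}$. By the method of factorial moments, $(s,s')$ converges to a pair of independent Poisson variables of mean $e^{-t}$. In the other two cases, the same computation shows that $s=s'$ converges to one such variable. Theorem \ref{thm_explicit}(b) now gives (b).

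In (c), the number $n_0$ of zero rows has mean tending to infinity. Two given rows share at most one free entry, so Chebyshev's inequality gives $n_0/\bE(n_0)\to1$ in $L^2$. Choose $i\in[n]$ uniformly, and form $A'$ from $A$ by setting row $i$ to zero, together with column $i$ in the alternating case. The law of $A'$ has density $n_0/\bE(n_0)$ with respect to the law of $A$. Hence $\dtv(A,A')\to0$.

Take $d=1$, and let $J$ be the set of $j$ such that the $j$-th unit vector equals $\ol{A}x$ for some sparse $x$. We claim that $|J|<\ell$ on $\mc{G}$. Otherwise choose $J_0\subseteq J$ with $|J_0|=\ell$. On $\mc{G}$, the sparse $x$ with $\supp(\ol{A}x)\subseteq J_0$ are closed under addition and have at most $\ell/4$ nonzero coordinates. As in Lemma \ref{lem_small}, they form a space supported on at most $\ell/2$ points. This space cannot map onto $\fp^{J_0}$, a contradiction.

So $i\notin J\cup S$ with high probability. In that case, passing from $A$ to $A'$ adjoins exactly the $i$-th unit vector to the span of the sparse left null vectors. In the non-symmetric case it leaves the sparse right null vectors unchanged. It follows that $\dtv(s-s',s-s'+1)\to0$ for $\M_n$, and $\dtv(s,s+1)\to0$ for $\Alt_n$. Thus $|s-s'|\to\infty$ in probability in the first case, and the parity of $s$ is asymptotically uniform in the second. Since $\mu_u$ concentrates on the trivial group as $u\to\infty$, Theorem \ref{thm_explicit}(b) gives (c). \qed

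\section{Sharpness of the condition \texorpdfstring{$n\al_n\to\infty$}{on the balance parameter}} \label{Sec6}

\begin{prop} \label{prop_sharp}
Let $A=A(n)\in\mf{M}_n(\zp)$ have density $q_n$, with nonzero entries that are Haar-random in $\zp^\times$. Suppose that $nq_n$ is bounded.
\begin{enumerate}
\item Let $S$ be any random set of $o(n)$ indices, and form $\ol{A}^\sharp$ from $\ol{A}$ using $S$. Then $\dtv(\cok(\ol{A}),\cok(\ol{A}^\sharp))\to1$.
\item If $\mf{M}_n$ is $\Sym_n$ or $\Alt_n$, the law of the torsion subgroup of $\cok(A)$ has no subsequence converging to $\msym$ or to a convex combination of $\malt_0$ and $\malt_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem_planted}, with $r=0$ and $I=\fp^m\times0$, shows that a uniform matrix in $\mf{M}_m(\fp)$ has corank at least $k$ with probability at most
\begin{equation} \label{eq_tail}
p^{\binom{k+1}2}/\Pi_k(k)\le4p^{-\binom k2}.
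\end{equation}
Thus $\ol{A}^\sharp$ has corank $o(n)$ with high probability. By Chebyshev's inequality, a positive proportion of the rows of $A$ are zero with high probability. This proves (a).

For (b), pass to a subsequence along which $nq_n\to\lambda<\infty$, and consider the graph of the nonzero entries. If $\lambda=0$, then with high probability it has no loops and no cycles. A leaf and its neighbor can be removed by row and column operations with unit pivots, without changing the cokernel or the remaining entries. So $\cok(A)$ is free with high probability, whereas none of the measures in (b) is a point mass.

If $\lambda>0$, consider the components that are $4$-cycles without loops and whose $2\times2$ biadjacency matrix has determinant of valuation $1$. By the method of factorial moments, their number converges to a Poisson variable of some mean $\sigma>0$. Each contributes a direct summand $(\bZ/p\bZ)^2$ to $\cok(A)$. Any limiting law of the torsion therefore gives mass at least $e^{-\sigma}\sigma^j/j!$ to the groups of $p$-rank at least $2j$. For large $j$ this exceeds the bound \eqref{eq_tail} with $k=2j$, which the measures in (b) satisfy.
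\end{proof}

\end{document}
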